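\documentclass[12pt]{article}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mb}{\mathbf}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}

\title{Minimax ensemble estimators for multivariate\\ entropy estimation on an unknown support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Entropy and other smooth functionals of a $d$-dimensional density of smoothness $s$, bounded away from zero on a known support, can be estimated from $T$ samples with mean squared error (MSE) of order $T^{-1}+T^{-8s/(4s+d)}$. When the support is unknown, the available estimators need $s>d/2$ to reach the rate $T^{-1}$. We determine the minimax MSE for an unknown support with boundary of smoothness $\beta$. For all $d\ge2$, $s>0$ and $\beta>1$ it is, up to constant factors,
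\[
T^{-1}+T^{-\frac{8s}{4s+d}}+T^{-\left(2+\frac{\beta}{\beta+d-1}\right)\frac{2(s+\beta)}{d+2(s+\beta)}} .
\]
The third term is new. It comes from an interaction between the density and the boundary, and it can dominate in every dimension $d\ge6$. In high dimension the classical condition $s\ge d/4$ is therefore insufficient, even for smooth convex supports. We obtain the exact smoothness threshold for the parametric rate. Above it, our estimator is asymptotically normal, with the variance that is optimal for a known support. The estimator is built from affine combinations of one-sided anisotropic kernels.
\end{abstract}

\section{Introduction}

Shannon entropy, R\'enyi entropy and the Panter--Dite distortion factor are all determined by functionals of the form $G(f)=\int g(f(x),x)f(x)\,dx$. In a standard model for their estimation, the density $f$ is smooth and bounded away from zero on a compact set $\cS\subset\R^d$. The density then jumps at the boundary of $\cS$, and this jump is a leading source of bias for kernel and nearest neighbor estimators. The usual corrections require $\cS$ to be known.

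Sricharan, Wei and Hero \cite{swh} showed that a weighted ensemble of kernel plug-in estimators has MSE $O(1/T)$ when $f$ has $d$ derivatives and $\cS$ is a known cube. They listed unknown supports among the directions for further work. Two questions arise there. How much smoothness does the parametric rate require, and does ignorance of $\cS$ cost anything?

We answer both. Let $f$ have H\"older smoothness $s>0$ on $\cS$, let $\partial\cS$ have H\"older smoothness $\beta>1$, and put
\begin{equation}\label{eq:exponents}
\alpha=\frac{\beta}{\beta+d-1},\qquad \rho_0=\frac{4s}{4s+d},\qquad
\rho=\frac{(2+\alpha)(s+\beta)}{d+2(s+\beta)} .
\end{equation}
We prove that the minimax MSE is of order $T^{-1}+T^{-2\rho_0}+T^{-2\rho}$, with no logarithmic gap. The parametric rate is attainable if and only if
\begin{equation}\label{eq:threshold}
s\ \ge\ s^*(d,\beta):=\max\left\{\frac d4,\ \frac{d(\beta+d-1)}{2(2\beta+d-1)}-\beta\right\}.
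\end{equation}
For fixed $\beta$, the ratio $s^*/d$ tends to $1/2$ as $d\to\infty$. In high dimension, an unknown support thus nearly doubles the required smoothness.

The exponent $\rho$ has the following informal explanation. The sample locates the boundary only within a strip of width $\eps=T^{-\alpha}$. Suppose that boundary ripples of wavelength $h$ and height $h^\beta$ are correlated with density ripples of wavelength $h$ and height $h^s$. This moves $G$ by $h^{s+\beta}$. The correlation is visible only through pairs of observations at distance about $h$, and an average over such pairs in the strip has variance $\eps/(T^2h^d)$. Balancing squared bias and variance gives $T^{-2\rho}$.

\subsection{Related work}

For a known support, the rate $T^{-1}+T^{-2\rho_0}$ and the threshold $d/4$ come from the work of Bickel and Ritov \cite{br}, Birg\'e and Massart \cite{bm}, Laurent \cite{laurent} and Kerkyacharian and Picard \cite{kp}; see also \cite{robins08}. These estimators correct a Taylor expansion by $U$-statistics, and they integrate over the support.

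For an unknown support, Sricharan, Raich and Hero \cite{srh} obtained MSE $O(T^{-4/(d+2)})$ with boundary compensated nearest neighbors. For Shannon and R\'enyi entropy they obtained $T^{-4/d}$ up to logarithms. The closest earlier result is that of Moon, Sricharan, Greenewald and Hero \cite{moon}. Their ensemble estimator does not use the support and has MSE $O(1/T)$ when $s\ge d$, or when $s>d/2$ for certain functionals. It relies on an expansion of boundary integrals in powers of the bandwidth, which is verified there for the cube. Our threshold $s^*$ is always smaller than $d/2$. We know of no earlier lower bound showing that an unknown support changes the rate for entropy. The results of \cite{bsy,hjww} concern a different regime, in which the density decays to zero without a jump.

Functionals of the support itself, such as its volume, are studied in \cite{kt,gayraud,baldin,arias,rs}. Gayraud \cite{gayraud} allows an unknown sampling density, which is replaced by a kernel estimate. Under uniform sampling the volume can be estimated with MSE $o(1/T)$, so these results do not suggest an obstruction of the kind found here.

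We borrow several tools. The corrected Taylor expansion is from \cite{bm,kp,robins08}. The use of a second sample to account for the part of $\cS$ missed by a first one appears in \cite{gayraud,arias}. Our preliminary boundary fit is the local linear program of \cite{hps,jmr}, and we analyze it as in \cite{jmr}. We use twicing kernels \cite{nhr}, combined by the telescoping scheme of Smolyak \cite{smolyak}. Priors with correlated perturbations of two nuisance functions appear in \cite{robins09}. The main new steps are the bias bound of Theorem~\ref{thm:kernel}, which gains the smoothness of a boundary that is never resolved, and the priors of Appendix~\ref{app:lower}, which hide the correlation at a random depth.

\subsection{Organization}

Section~\ref{sec:ensemble} constructs the kernel ensembles and bounds their bias under two conditions $\mathscr C.1$ and $\mathscr C.2$. Section~\ref{sec:functionals} states the assumptions and the minimax theorems, and defines the estimator. Section~\ref{sec:examples} gives examples and Section~\ref{sec:conclusions} concludes. The statistical proofs are in the appendices.

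\subsection*{Notation}

Observations and estimates of $G$ are set in bold face. We write $a\lesssim b$ if $a\le Cb$ for all large $T$, with $C$ depending only on $g$ and the parameters of the model. We write $a\asymp b$ if also $b\lesssim a$. The letter $c$ denotes small positive constants of the same kind. The symbol $\tilde O$ hides powers of $\log T$. The norm of $C^s$ bounds the derivatives of order at most $k=\lceil s\rceil-1$ and the $(s-k)$-H\"older seminorms of those of order $k$. Points of $\R^d$ are written $x=(x',t)$ with $x'\in\R^{d-1}$, and $\mathcal B(x,r)$ is a Euclidean ball. A kernel $K$ acts on functions and measures by $Ku(x)=\int K(y)u(x+y)\,dy$ and $K\nu(x)=\int K(y-x)\,d\nu(y)$.

\section{Ensembles of one-sided kernels}\label{sec:ensemble}

This section is deterministic. It concerns one patch of the support, given as $\{t\le b(x')\}$.

\paragraph{Scales.}
The width of a patch and the accuracy with which its boundary can be located are
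\[
\ell=T^{-1/(\beta+d-1)},\qquad \eps=\ell^\beta=T^{-\alpha},\qquad\text{so that}\quad T\ell^{d-1}\eps=1 .
\]
Let $I$ be the least integer with $\Lambda:=2^I\ge\log^2T$. Put $\gamma=\min\{s,\beta\}$ if $d\ge3$ and $\gamma=\min\{s,1\}$ if $d=2$. Define
\[
\rho_\gamma=\frac{(2+\alpha)(s+\gamma)}{d+2(s+\gamma)},\qquad
h=\min\left\{(\eps/T^2)^{1/(d+2s+2\gamma)},\,T^{-1/d}\right\}.
\]
Then $h\ge T^{-2}$ and
\begin{equation}\label{eq:balance}
h^{s+\gamma}\le T^{-\rho_\gamma},\qquad \frac{\eps}{T^2h^d}\le T^{-2\rho_\gamma}+\frac\eps T .
\end{equation}
Let $J=0$ if $\gamma\le1$. Otherwise let $J$ be the least integer with $2^J\ge\Lambda h^{-(\gamma-1)/(s+1)}$.

\paragraph{Layers.}
Fix a smooth nondecreasing function $\zeta$, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Set
\[
\eta_0(t)=\zeta(t/\eps),\qquad \eta_i(t)=\zeta\big(t/(2^i\eps)\big)-\zeta\big(t/(2^{i-1}\eps)\big),\quad 1\le i\le I .
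\]
These functions are nonnegative and sum to $\zeta(t/(\Lambda\eps))$. For $i\ge1$, $\eta_i$ is supported in $[-2^{i+1}\eps,-2^{i-1}\eps]$.

\paragraph{Kernels.}
Let $\bar A$ be a smooth kernel on $\R^{d-1}$ supported in $\{|x'|\le1/2\}$, and $\bar B$ a smooth kernel on $\R$ supported in $[-2,-1]$. Both have integral one and vanishing moments of orders $1,\dots,M_0$. The constant $M_0=M_0(d,s,\beta)\ge s$ is fixed in the proof below. Subscripts denote dilations that preserve the integral. Define $A_r$, acting on $x'$, and $B_w$, acting on $t$, by
\[
\Id-A_r=(\Id-\bar A_r)^2,\qquad \Id-B_w=(\Id-\bar B_w)^2 .
\]
The product kernel $A_rB_w$ is supported in $\{|x'|\le r,\ -4w\le t\le-w\}$. The ensemble for layer $i\in\{0,\dots,I\}$ is
\begin{equation}\label{eq:ensemble}
K_i=A_{r_0}B_{w_0}+\sum_{j=1}^JA_{r_j}\big(B_{w_j}-B_{w_{j-1}}\big),
\qquad r_j=2^{2j/d}h_i,\quad w_j=2^{-j}h_i,\quad h_i=2^ih .
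\end{equation}
It is an affine combination, with weights $\pm1$, of kernels that become wider and flatter as $j$ grows. Consider the following conditions.

\begin{itemize}
\item $\mathscr C.1$ On $D=[-3\ell,3\ell]^{d-1}$, the function $b$ satisfies $\|b\|_{C^\beta}\lesssim1$ and $|b|+\ell|\nabla b|\le\xi\eps$ for some $\xi\le\Lambda$.
\item $\mathscr C.2$ The function $\chi$ is smooth and supported in $\{|x'|\le\ell,\ |t|\lesssim\ell\}$, and its derivatives of each order $n\ge0$ are $O(\ell^{-n})$. The functions $W$ and $\delta$ have $C^s$ norm $O(1)$ on the unit ball.
\end{itemize}

\begin{theorem}\label{thm:kernel}
Under $\mathscr C.1$ and $\mathscr C.2$, the following hold for large $T$.
\begin{enumerate}
\item[(a)] $K_i$ is supported within distance $o(\ell)$ of the origin. If $|x'|\le\ell$ and $t\le b(x')$, then $x+\operatorname{supp}K_i$ lies on or below the graph of $b$.
\item[(b)] $\|K_i\|_1\lesssim\log T$ and $\|K_i\|_2^2\lesssim h_i^{-d}$.
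\item[(c)] If $\gamma>1$, then
\[
\sum_{i=0}^I\left|\int_{t\le b(x')}\chi\,\eta_i\,W\,(\delta-K_i\delta)\,dx\right|
\lesssim \ell^{d-1}(1+\xi)^{s+\gamma}h^{s+\gamma}.
\]
If $\gamma\le1$, the same bound holds with $\Lambda$ in place of $1+\xi$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: separation of scales.} We claim that there is $c=c(d,s,\beta)>0$ such that, for all $i$ and $j$,
\begin{equation}\label{eq:separation}
\frac{\Lambda r_j}{\ell}\le T^{-c},\qquad \frac{\Lambda\eps r_j}{\ell w_j}\le T^{-c}.
\end{equation}
If $J=0$, this follows from $r_0=w_0\le\Lambda T^{-1/d}$ and $\beta>1$. Otherwise $d\ge3$, $1<\gamma\le\min\{s,\beta\}$ and $2^J=\tilde O(h^{-(\gamma-1)/(\gamma+1)})$. Write $h=T^{-a}$, so that $a\ge1/d$. Since $(d-2)(\gamma-1)>0$, we have $d(\gamma+1)>2(\gamma+d-1)$. Hence
\[
a\Big(1-\frac{2(\gamma-1)}{d(\gamma+1)}\Big)>\frac1{\gamma+d-1}\ge\frac1{\beta+d-1},
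\]
which gives the first inequality. For the second we need
\[
a\Big(1+\frac2d\Big)\frac{\gamma-1}{\gamma+1}<\frac{\beta-1}{\beta+d-1}.
\]
If $a=1/d$, the left side is less than $(\gamma-1)/(\gamma+d-1)$, which is enough. Otherwise $a\le(2+\alpha)/(d+4\gamma)$, and it suffices that
\[
\Big(1+\frac2d\Big)\frac{3\beta+2d-2}{\beta-1}<\frac{(\gamma+1)(d+4\gamma)}{\gamma-1}.
\]
The left side decreases in $\beta$. At $\beta=\gamma$ the inequality holds because
$(1+2/d)(3\gamma+2d-2)\le5\gamma+2d+2<2(d+4\gamma)$.

\emph{Step 2: parts (a) and (b).} Over a distance $r_j$, the function $b$ changes by at most $\Lambda\eps r_j/\ell\le w_j$. Together with $w_j\le r_j=o(\ell)$, this proves (a). Next, $\|K_i\|_1\lesssim J+1$ and
$\|K_i\|_2\lesssim h_i^{-d/2}\sum_{j=0}^J2^{-j(d-2)/(2d)}$. The sum is bounded because $J=0$ when $d=2$. This proves (b).

\emph{Step 3: one member of the ensemble.} Fix $i$ and $(r,w)=(r_j,w_j)$, and put $U=\chi\eta_iW1_{\{t\le b(x')\}}$. Let $\theta_i=1$ if $i=0$ or $2^{i-1}\le\xi$, and $\theta_i=0$ otherwise. Suppose that $|\partial_t^nv|\le C_nw^{s-n}$ for all $n\ge0$. We claim that
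\begin{equation}\label{eq:member}
\left|\int U\,(\Id-\bar A_r)v\,dx\right|\lesssim\ell^{d-1}r^\gamma w^s(\theta_i+\Lambda\eps).
\end{equation}
By a change of variables the integral equals
\[
\int_{|y'|\le2\ell}\Big[\Phi_{y'}(0)-\int\bar A_r(x')\Phi_{y'}(-x')\,dx'\Big]dy',
\qquad \Phi_{y'}(x')=\int U(y'+x',t)\,v(y',t)\,dt .
\]
It therefore suffices to approximate $\Phi_{y'}$ on $\{|x'|\le r\}$ by a polynomial of degree at most $M_0$, with error $O(r^\gamma w^s(\theta_i+\Lambda\eps))$. Fix an integer $N\ge2\gamma/c$, so that $T^{-cN}\le r^\gamma$. With $t_0=b(y')$,
\[
\Phi_{y'}(x')=\Big(\int_{-\infty}^{t_0}+\int_{t_0}^{b(y'+x')}\Big)(\chi W)(y'+x',t)\,\eta_i(t)\,v(y',t)\,dt .
\]

The first integrand vanishes outside an interval of length $3\Lambda\eps$. Replace $\chi$ and $W$ by their Taylor polynomials in $x'$, of degrees $N-1$ and $\lceil\gamma\rceil-1$. By \eqref{eq:separation}, the result is a polynomial within $O(\Lambda\eps r^\gamma w^s)$ of the first integral.

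If $\theta_i=0$, the second integral is zero, since $\eta_i$ vanishes on $[-\xi\eps,\xi\eps]$. If $\theta_i=1$, let $\tilde b$ be the Taylor polynomial of $b$ at $y'$ of degree $\lceil\beta\rceil-1$. Both $b(y'+x')$ and $\tilde b(y'+x')$ are within $O(\Lambda\eps r/\ell)$ of $t_0$. On this range of $t$, replace $\chi$, $\eta_i$ and $v(y',\cdot)$ by their Taylor polynomials of degree $N-1$ at $(y',t_0)$, and $W$ by its Taylor polynomial of degree $\lceil\gamma\rceil-1$. The first three functions vary on scales at least $\ell$, $\eps$ and $w$, respectively. By \eqref{eq:separation}, the integrand changes by $O(r^\gamma w^s)$ and remains $O(w^s)$. Now replace the upper limit by $\tilde b(y'+x')$, at a cost $O(r^\beta w^s)$. What remains is a polynomial in $x'$ of degree at most $(3N+\gamma)\beta$. Taking $M_0$ at least this large proves \eqref{eq:member}.

\emph{Step 4: summation.} By \eqref{eq:ensemble},
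\[
\delta-K_i\delta=\sum_{j=0}^J(\Id-\bar A_{r_j})v_j+(\Id-\bar B_{w_J})v_*,
\]
where $v_*=(\Id-\bar B_{w_J})\delta$,
\[
v_0=B_{w_0}(\Id-\bar A_{r_0})\delta,\qquad
v_j=(\Id-\bar A_{r_j})(B_{w_j}-B_{w_{j-1}})\delta\quad(j\ge1).
\]
The moment conditions and $r_0=w_0$ give $|\partial_t^nv_j|\le C_nw_j^{s-n}$ and $|v_*|\lesssim w_J^s$. Either $J=0$ or $2\gamma/d<s$, so $\sum_jr_j^\gamma w_j^s\lesssim h_i^{s+\gamma}$. By \eqref{eq:member}, the terms involving the $v_j$ contribute at most a constant times
\[
\ell^{d-1}\sum_{i=0}^I(\theta_i+\Lambda\eps)h_i^{s+\gamma}\lesssim\ell^{d-1}(1+\xi)^{s+\gamma}h^{s+\gamma}.
\]

For each $x'$, the function $t\mapsto\chi\eta_i1_{\{t\le b(x')\}}$ has total variation $O(1)$. Translating $U$ by $O(w_J)$ in the $t$ direction therefore changes it by $O(\ell^{d-1}w_J^{\min\{s,1\}})$ in $L^1$. Moving $\Id-\bar B_{w_J}$ onto $U$ bounds the term involving $v_*$ by $O(\ell^{d-1}w_J^{s+\min\{s,1\}})$. If $\gamma>1$, then $w_J^{s+1}\le2^{(i-I)(s+1)}h^{s+\gamma}$, which sums over $i$ to $O(h^{s+\gamma})$. If $\gamma\le1$, then $\gamma=\min\{s,1\}$ and $w_J=h_i$, and the sum is $O((\Lambda h)^{s+\gamma})$.
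\end{proof}

\section{Application to estimation of functionals on an unknown support}\label{sec:functionals}

We observe i.i.d.\ samples $\mb X_1,\dots,\mb X_T$ from a density $f=F1_{\cS}$ on $\R^d$, $d\ge2$. Both $F$ and $\cS$ are unknown. With $\psi(u,x)=ug(u,x)$, the target is
\[
G(f)=\int_{\cS}g(F(x),x)F(x)\,dx=\int_{\cS}\psi(F(x),x)\,dx .
\]
Derivatives of $g$ and $\psi$ are taken in the first argument, and the second argument is often omitted.

\subsection{Minimax theory}

\subsubsection{Assumptions}

Fix $s>0$, $\beta>1$, $L\ge1$ and $0<f_{\min}<f_{\max}$.
\begin{itemize}
\item[$(\mathcal A.1)$] $\|F\|_{C^s(\R^d)}\le L$ and $f_{\min}\le F\le f_{\max}$.
\item[$(\mathcal A.2)$] $\cS$ is a compact subset of $\mathcal B(0,L)$. For every $y\in\partial\cS$ there are orthonormal coordinates centered at $y$, and a function $b$ with $\|b\|_{C^\beta(\R^{d-1})}\le L$, such that $\cS$ coincides with $\{t\le b(x')\}$ in $\mathcal B(y,1/L)$.
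\item[$(\mathcal A.3)$] $g$ is infinitely differentiable on $(0,\infty)\times\R^d$.
\end{itemize}
Let $\cF$ be the class of densities satisfying $(\mathcal A.1)$ and $(\mathcal A.2)$. The local coordinates in $(\mathcal A.2)$ are unknown, and $\cS$ need not be convex or connected. Assumption $(\mathcal A.3)$ is in force throughout. The minimax MSE is
\[
R_T=\inf_{\tilde{\mb G}}\ \sup_{f\in\cF}\ \E\big(\tilde{\mb G}-G(f)\big)^2 .
\]

\subsubsection{Analysis of MSE}

The next two theorems are proved in the appendices. The exponents are those of \eqref{eq:exponents}.

\begin{theorem}\label{thm:upper}
Let $\mb L_T=T^{-1}\sum_{l=1}^T\psi'(f(\mb X_l),\mb X_l)-\E\,\psi'(f(\mb X_1),\mb X_1)$. There is $c>0$ such that the estimator $\hat{\mb G}$ of Section~\ref{sec:estimator} satisfies
\[
\sup_{f\in\cF}\E\big(\hat{\mb G}-G(f)-\mb L_T\big)^2\lesssim T^{-1-c}+T^{-2\rho_0}+T^{-2\rho}.
\]
\end{theorem}

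\begin{theorem}\label{thm:lower}
Suppose that $g$ does not depend on $x$. Let $u_0\in(f_{\min},f_{\max})$, and let $L$ be sufficiently large in terms of $d,s,\beta,u_0$.
\begin{enumerate}
\item[(a)] If $\psi''(u_0)\ne0$, then $R_T\gtrsim T^{-1}+T^{-2\rho_0}$.
\item[(b)] If $g'(u_0)\ne0$, $s>\beta$ and $\rho<1/2$, then $R_T\gtrsim T^{-2\rho}$.
\end{enumerate}
For $\beta\ge2$, both bounds remain true when $\cS$ is known to be convex.
\end{theorem}

\subsubsection{Optimal MSE rate}

\begin{corollary}\label{cor:rate}
In the setting of Theorem~\ref{thm:lower}, suppose that $g'(u_0)\psi''(u_0)\ne0$. Then, for all $d\ge2$, $s>0$ and $\beta>1$,
\[
R_T\asymp T^{-1}+T^{-2\rho_0}+T^{-2\rho}.
\]
In particular, $R_T=O(1/T)$ if and only if $s\ge s^*(d,\beta)$. If $s>s^*(d,\beta)$, then for every $g$ satisfying $(\mathcal A.3)$ and every $f\in\cF$,
\[
\sqrt T\big(\hat{\mb G}-G(f)\big)\Rightarrow N(0,\sigma_f^2),\qquad T\,\E\big(\hat{\mb G}-G(f)\big)^2\to\sigma_f^2,
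\]
where $\sigma_f^2=\operatorname{Var}\psi'(f(\mb X_1),\mb X_1)$.
\end{corollary}

\begin{proof}
If $s\le\beta$, then $\rho\ge2s(2+\alpha)/(d+4s)>\rho_0$. So Theorem~\ref{thm:lower}(b) covers every case in which $T^{-2\rho}$ dominates. Since $\E\mb L_T^2=\sigma_f^2/T$, the rate follows from the two theorems. Next, $\rho_0\ge1/2$ means $s\ge d/4$, and $\rho\ge1/2$ means $2(1+\alpha)(s+\beta)\ge d$. Together these give \eqref{eq:threshold}. If both inequalities are strict, the bound in Theorem~\ref{thm:upper} is $o(1/T)$, and the central limit theorem applies to $\mb L_T$.
\end{proof}

The variance $\sigma_f^2$ is the semiparametric efficiency bound for a known support \cite{laurent}. Above the threshold, ignorance of $\cS$ does not even affect the leading constant.

\subsection{Weighted ensemble entropy estimator}\label{sec:estimator}

The estimator uses the constants that define $\cF$, and nothing else about $F$ or $\cS$. Split the data into two halves, a pilot sample and a main sample. Split the pilot sample again into two halves. Ties below are broken by any measurable rule.

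\paragraph{Patches.}
Let $z$ run over $(\ell/\sqrt d)\mathbb Z^d\cap\mathcal B(0,L+1)$. Take smooth functions $\chi_z\ge0$, supported in $\mathcal B(z,\ell)$, which sum to one on $\mathcal B(0,L)$ and have derivatives of order $n$ of size $O(\ell^{-n})$. Compute
\[
\tau_z=\min_{|e|=1}\ \max\big\{\langle\mb X-z,e\rangle:\ \mb X\in\mathcal B(z,10\ell)\text{ in the first pilot subsample}\big\},
\]
with $\max\emptyset=-\infty$, and let $e_z$ be a minimizer. Call $z$ \emph{inner} if $\tau_z>4\ell$, \emph{outer} if $\tau_z<-4\ell$, and \emph{boundary} otherwise. Outer patches are discarded.

\paragraph{Pilot density.}
For inner $z$, let $\bar F_z$ be the fraction of the first pilot subsample in $\mathcal B(z,\ell)$, divided by the volume of that ball. Fix a countable family that is dense among the functions satisfying $(\mathcal A.1)$, in the uniform norm on $\mathcal B(0,L+1)$. Let $\hat F$ be a member of this family that minimizes $\max_{z\text{ inner}}|\hat F(z)-\bar F_z|$ to within $1/T$. Put $\delta=F-\hat F$.

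\paragraph{Pilot boundary.}
For boundary $z$, use orthonormal coordinates centered at $z$ with last axis $e_z$. Consider the polynomials in $x'$ of degree less than $\beta$, with coefficients bounded by a large constant $L_1$, whose graphs lie on or above all points of the second pilot subsample in $D\times[-6\ell,6\ell]$. Let $Q_z$ minimize $\int_DQ$ among them.

The \emph{patch coordinates} of a boundary patch are $(x',t-Q_z(x'))$, and we again denote them by $(x',t)$. This change of variables preserves Lebesgue measure. It and its inverse have bounded derivatives of all orders on bounded sets. Inner patches use the standard coordinates. In any term indexed by $z$, kernels act in the patch coordinates of $z$.

Set $\chi_z^\circ=\chi_z$ for inner $z$. For boundary $z$, set
\[
\chi_z^\circ=\chi_z\,\big[1-\zeta(t/(\Lambda\eps))\big],\qquad \chi_{zi}=\chi_z\,\eta_i(t),\quad0\le i\le I .
\]

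\paragraph{Expansion.}
On the event of Lemma~\ref{lem:pilot} below, the $\chi_z^\circ$ vanish outside $\cS$, and
\begin{equation}\label{eq:decomposition}
G(f)=\int\psi'(\hat F)f+\sum_z\int\chi_z^\circ\big[\psi(F)-F\psi'(\hat F)\big]
+\sum_{z,i}\int\chi_{zi}\big[g(F)-\psi'(\hat F)\big]f .
\end{equation}
The first and last terms are integrals against $f$, and the middle term is an integral over a known region. Put
\[
\rho_1=\alpha+\frac{(3-\alpha)s}{2s+d}.
\]
Lemma~\ref{lem:exponent} shows that $\rho_1>\rho_\gamma$. With $\kappa_0$ from Lemma~\ref{lem:pilot}, fix
\[
0<\kappa<\min\Big\{\kappa_0,\ \frac13,\ \rho_1-\rho_\gamma,\ \frac{\beta-1}{\beta+d-1}\Big\},\qquad q=\lceil1/\kappa\rceil .
\]
Up to $O(1/T)$ on $\cS$, the two brackets in \eqref{eq:decomposition} equal $p_0+\sum_{k=2}^qp_k\delta^k$ and $\sum_{k=0}^qg_k\delta^k$, where
\[
p_0=\psi(\hat F)-\hat F\psi'(\hat F),\quad p_k=\frac{\psi^{(k)}(\hat F)}{k!},\qquad
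g_0=g(\hat F)-\psi'(\hat F),\quad g_k=\frac{g^{(k)}(\hat F)}{k!}.
\]
It remains to estimate the powers of $\delta$.

Let $P$ be the empirical measure of the main sample. Divide that sample into $q+1$ groups of nearly equal size, with empirical measures $P_0,\dots,P_q$, and put $\nu_l=P_l-\hat F\,dx$. Define
\[
H_a=A_aB_a,\qquad a_j=2^{-j}T^{-(1-\kappa)/d},\qquad \Delta_0=H_{a_0},\quad \Delta_j=H_{a_j}-H_{a_{j-1}} .
\]
Note that $a_0=o(\ell)$. For $\vec\jmath\in\{0,1,\dots\}^k$, let $m(\vec\jmath)$ be the number of nonzero entries, and put
\[
\varpi(\vec\jmath)=\prod_{l:\,j_l\ge1}a_{j_l},\qquad \Pi_{\vec\jmath}(x)=\prod_{l=1}^k\Delta_{j_l}\nu_l(x).
\]

\paragraph{Interior terms.}
Let $h_\circ=T^{-2/(4s+d)}$, $H=H_{\min\{a_0,h_\circ\}}$ and $\varpi_\circ=h_\circ^2T^{-\kappa/(2d)}$. Define
\begin{align*}
\mb U_2&=\sum_z\int\chi_z^\circ p_2\,\big[(H\nu_1)\,d\nu_2+(H\nu_2)\,d\nu_1-(H\nu_1)(H\nu_2)\,dx\big],\\
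\mb U_k&=\sum_z\ \sum_{\vec\jmath:\ \varpi(\vec\jmath)\ge\varpi_\circ}\int\chi_z^\circ p_k\,\Pi_{\vec\jmath}\,dx,\qquad3\le k\le q .
\end{align*}

\paragraph{Boundary terms.}
Let $\varpi_\partial=(T^3\eps)^{-1/(2s+d)}$ and $D_{i0}=1$. For $k\ge1$, using the ensembles \eqref{eq:ensemble}, put
\begin{equation}\label{eq:Dik}
D_{ik}=\prod_{l=1}^k\Delta_0\nu_l+k\,(K_i\nu_1-\Delta_0\nu_1)\prod_{l=2}^k\Delta_0\nu_l
+\sum_{\vec\jmath:\ m(\vec\jmath)\ge2,\ \varpi(\vec\jmath)\ge\varpi_\partial}\Pi_{\vec\jmath}.
\end{equation}
Define $\mb V_k=\sum_{z,i}\int\chi_{zi}\,g_k\,D_{ik}\,dP_0$ for $0\le k\le q$.

\paragraph{The estimator.}
Set
\begin{equation}\label{eq:estimator}
\hat{\mb G}^{(1)}=\int\psi'(\hat F)\,dP+\sum_z\int\chi_z^\circ p_0\,dx+\sum_{k=2}^q\mb U_k+\sum_{k=0}^q\mb V_k .
\end{equation}
Exchange the pilot and main samples to obtain $\hat{\mb G}^{(2)}$. Average the two estimates, with weights proportional to the sizes of their main samples. Finally, let $\hat{\mb G}$ be the projection of this average onto $[-C_0,C_0]$. Here $C_0=\sup|g|+2\sup|\psi'|$, the suprema being over $[f_{\min},f_{\max}]\times\mathcal B(0,L)$.

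\section{Examples}\label{sec:examples}

\subsection{Panter--Dite factor and R\'enyi entropy}

Let $g(u)=u^{p-1}$ with $p\notin\{0,1\}$. Then $g'$ and $\psi''$ never vanish, so Corollary~\ref{cor:rate} applies. The Panter--Dite factor considered in \cite{swh} is a multiple of such a functional with $0<p<1$. The R\'enyi entropy $(1-p)^{-1}\log G(f)$ has the same minimax rate, because $G$ is bounded above and away from zero on $\cF$. The table lists the smoothness that is necessary and sufficient for MSE $O(1/T)$, to two decimals.
\begin{center}
\begin{tabular}{l|cccc}
 & $d=6$ & $d=12$ & $d=20$ & $d=50$\\\hline
known support & 1.50 & 3.00 & 5.00 & 12.50\\
unknown support, $\beta=4$ & 1.50 & 3.00 & 5.00 & 19.25\\
unknown support, $\beta=2$ & 1.50 & 3.20 & 7.13 & 22.06\\
unknown support, $\beta\downarrow1$ & 1.57 & 4.54 & 8.52 & 23.51
\end{tabular}
\end{center}
The threshold equals $d/4$ whenever $d\le5$ or $\beta\ge d/4$.

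The case $p=0$ is the volume of $\cS$, to which Theorem~\ref{thm:lower}(b) still applies. For a smooth convex support and uniform sampling, the minimax MSE of the volume is $T^{-(d+3)/(d+1)}$ \cite{gayraud,arias}. With an unknown density and $(d,s,\beta)=(20,5,2)$, no estimator has MSE of smaller order than $T^{-44/51}$.

\subsection{Shannon entropy and distribution testing}

For $g(u)=-\log u$ we have $g'=\psi''=-1/u$, so Corollary~\ref{cor:rate} applies with $\sigma_f^2=\operatorname{Var}\log f(\mb X_1)$. This variance equals $\int f\log^2f-G(f)^2$, so Theorem~\ref{thm:upper} provides a consistent estimate $\hat\sigma^2$. Suppose that $s>s^*$ and that $f$ is not uniform. Then $\sqrt T(\hat{\mb G}-G(f))/\hat\sigma$ is asymptotically standard normal. The resulting confidence intervals and entropy tests require no knowledge of the support.

\section{Conclusions}\label{sec:conclusions}

We have determined the minimax MSE for entropy and related functionals of a density that is smooth and bounded below on an unknown $C^\beta$ domain. The unknown boundary adds one term to the classical rate and raises the threshold for the parametric rate from $d/4$ to $s^*(d,\beta)$. An estimator built from one-sided kernel ensembles attains the rate in all regimes and is efficient above the threshold.

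The upper bound does not cover supports with corners or boundaries with $\beta\le1$. The estimator depends on $s$ and $\beta$, although in the efficient regime it is enough to know lower bounds on them that satisfy \eqref{eq:threshold} strictly. It uses kernels of high order and has not been tuned for moderate sample sizes. Adaptation below the threshold and the corresponding theory for divergences are left open.

\appendix
\section*{Appendices}
\subsection*{Outline of appendix}

Appendix~\ref{app:moments} treats the pilot estimates and the moments of kernel statistics. Theorem~\ref{thm:upper} is proved in Appendix~\ref{app:upper}, and Theorem~\ref{thm:lower} in Appendix~\ref{app:lower}.

\section{Pilot estimates and moment properties}\label{app:moments}

\subsection{Accuracy of the pilot estimates}

\begin{lemma}\label{lem:pilot}
There are constants $\kappa_0>0$ and $L_1$ such that, for large $T$ and every $f\in\cF$, the following hold on an event $\cE$ of probability at least $1-T^{-3}$, determined by the pilot sample.
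\begin{enumerate}
\item[(a)] The ball $\mathcal B(z,3\ell)$ is contained in $\cS$ for inner $z$ and is disjoint from $\cS$ for outer $z$. There are $O(\ell^{1-d})$ boundary patches.
\item[(b)] $\sup_{\cS}|\delta|\le T^{-\kappa_0}$.
\item[(c)] For boundary $z$, the set $\cS$ is given within $\mathcal B(z,3\ell)$ by $\{t\le b_z(x')\}$ in patch coordinates. The function $b_z$ satisfies $\mathscr C.1$ with $\xi=\xi_z:=\eps^{-1}\sup_D(|b_z|+\ell|\nabla b_z|)$.
\end{enumerate}
Moreover, $\E[1_{\cE}\,\xi_z^{\,r}\mid\text{first pilot subsample}]\lesssim1$ for each fixed $r>0$, uniformly over boundary $z$.
\end{lemma}

\begin{proof}
Since $\beta>1$, the quantity $T\ell^d$ is a positive power of $T$. By $(\mathcal A.2)$, a small ball of radius $r$ centered in $\cS$ has probability at least $cr^d$. A covering argument and Bernstein's inequality give an event $\cE_1$ of probability at least $1-T^{-4}$ with two properties. First, every point of $\cS$ is within $C(\log T/T)^{1/d}=o(\ell)$ of the first pilot subsample. Second, $|\bar F_z-F(z)|\le T^{-c}$ for all inner $z$ with $\mathcal B(z,\ell)\subset\cS$. We work on $\cE_1$.

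(a) If $\mathcal B(z,10\ell)$ misses $\partial\cS$, then $z$ is inner or outer according as $z\in\cS$ or not. Otherwise take $y\in\partial\cS$ in this ball, with outer normal $e^*$, and put $\tau^*=\langle y-z,e^*\rangle$. In the ball, $\cS$ agrees with the half-space $\{\langle x-z,e^*\rangle\le\tau^*\}$, except within distance $O(\ell^\beta)=o(\ell)$ of its bounding plane. So $z$ is inner if $\tau^*\ge5\ell$ and outer if $\tau^*\le-5\ell$.

If $|\tau^*|\le5\ell$, the sample points in the ball are within Hausdorff distance $o(\ell)$ of the truncated ball. In a direction at angle $\varphi$ to $e^*$, the support function of the truncated ball about $z$ is $10\ell\cos((\varphi_0-\varphi)_+)$, where $\cos\varphi_0=\tau^*/(10\ell)$. Its minimum at $\varphi=0$ is unique and uniformly separated. Hence $\tau_z=\tau^*+o(\ell)$ and $e_z=e^*+o(1)$. This proves the inclusions. Boundary centers lie within $10\ell$ of $\partial\cS$, which gives the count.

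(b) By (a) and the choice of $\hat F$, we have $|\delta(z)|\le2T^{-c}+T^{-1}$ at inner $z$. By $(\mathcal A.2)$, every point of $\cS$ is within $O(\ell)$ of a center $z$ with $\mathcal B(z,10\ell)\subset\cS$, and such a center is inner. The claim follows from the H\"older continuity of $\delta$.

(c) For boundary $z$ we have $e_z=e^*+o(1)$ and $|\tau^*|\le4\ell+o(\ell)$. Use the orthonormal coordinates attached to $z$. By the implicit function theorem, $\cS$ is given in $D\times[-6\ell,6\ell]$ by $\{t\le b^0(x')\}$, with $\|b^0\|_{C^\beta(D)}\lesssim1$ and $|b^0|\le5\ell$. Thus $b_z=b^0-Q_z$ has bounded $C^\beta$ norm. Let $Q^*$ be the Taylor polynomial of $b^0$ at $0$, so that
\[
|b^0-Q^*|+\ell|\nabla(b^0-Q^*)|\le C_1\eps\quad\text{on }D .
\]
For large $L_1$, the polynomial $Q^*+C_1\eps$ is feasible in the definition of $Q_z$.

Divide $D$ into $N^{d-1}$ equal subcubes, where $N$ is a large constant, and let $1\le u\le\Lambda$. Over each subcube, the slab $\{b^0-u\eps\le t\le b^0\}$ has probability at least $cu/T$. With probability at least $1-Ce^{-cu}$, every slab contains a point of the second pilot subsample. In that case the polynomial $Q=Q_z-Q^*+(C_1+u)\eps$ is nonnegative at some point of every subcube. By the optimality of $Q_z$, its mean over $D$ is at most $(2C_1+u)\eps$.

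All norms on polynomials of bounded degree are equivalent. With suprema over $D$, this gives $\|\nabla Q\|_\infty\lesssim\|Q\|_\infty/\ell$, and hence $Q\ge-(C_2/N)\|Q\|_\infty$ on $D$. It also gives
\[
\|Q\|_\infty\le\frac{C_3}{|D|}\int_D|Q|\le C_3\Big[(2C_1+u)\eps+\frac{2C_2}N\|Q\|_\infty\Big].
\]
The constants $C_2,C_3$ do not depend on $N$. Taking $N\ge4C_2C_3$, we get $\|Q\|_\infty\lesssim u\eps$, and so $\xi_z\lesssim u$.

Conditionally on the first subsample, we have shown that $\Pr(\xi_z>u)\le Ce^{-cu}$ for $0\le u\le\Lambda$. Let $\cE=\cE_1\cap\{\max_z\xi_z\le\Lambda\}$. The probability bound follows from $\Lambda\ge\log^2T$ and a union bound. The moment bound follows by integrating the tail.
\end{proof}

\subsection{Central moments}

From now on we condition on a pilot sample in $\cE$, unless stated otherwise. Put $Z_l=P_l-f\,dx$. Let $x\in\cS\cap\operatorname{supp}\chi_z$, and let $K$ be a kernel used in patch $z$. Then $x+\operatorname{supp}K$ lies in $\cS\cap\mathcal B(z,2\ell)$. For $K_i$ this is Theorem~\ref{thm:kernel}(a). For $H_a$ with $a\le a_0$, it follows from $a_0=o(\ell)$ and $|\nabla b_z|\le1$. Consequently
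\begin{equation}\label{eq:unbiased}
K\nu_l(x)=K\delta(x)+KZ_l(x),\qquad\E\,KZ_l(x)=0 .
\end{equation}

\begin{lemma}\label{lem:moments}
Let $u_z$ be bounded functions vanishing outside $\cS\cap\operatorname{supp}\chi_z$, and put $\mu=\sum_z\|u_z\|_2^2$. Let $N_1,\dots,N_m$, $m\le q$, be kernels supported within $o(\ell)$ of the origin. Then
\begin{align}
\E\Big(\sum_z\int u_z\prod_{l=1}^mN_lZ_l\ dZ_0\Big)^2&\lesssim\frac\mu T\prod_{l=1}^m\frac{\|N_l\|_2^2}T&&(m\ge0),\label{eq:mom1}\\
\E\Big(\sum_z\int u_z\prod_{l=1}^mN_lZ_l\ dx\Big)^2&\lesssim\frac\mu T\,\|N_1\|_1^2\prod_{l=2}^m\frac{\|N_l\|_2^2}T&&(m\ge1).\label{eq:mom2}
\end{align}
The same bounds hold after any relabeling of the groups.
\end{lemma}

\begin{proof}
The groups are independent and have size of order $T$, and $f\le f_{\max}$. So the integral of a function $\Theta$ of $n$ variables against $n$ distinct measures $Z_l$ has second moment $O(T^{-n}\|\Theta\|_2^2)$. Here $\Theta=\sum_z\Theta_z$, with $\Theta_z$ supported in $\mathcal B(z,2\ell)^n$. These sets have bounded overlap, so $\|\Theta\|_2^2\lesssim\sum_z\|\Theta_z\|_2^2$. Each norm may be computed in patch coordinates.

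For \eqref{eq:mom1}, $\Theta_z=u_z(x)\prod_lN_l(y_l-x)$, whose norm factorizes. For \eqref{eq:mom2}, $\Theta_z=\int u_z(x)\prod_lN_l(y_l-x)\,dx$, and the Cauchy--Schwarz inequality gives
\[
\Theta_z^2\le\|N_1\|_1\int u_z(x)^2\,|N_1(y_1-x)|\prod_{l\ge2}N_l(y_l-x)^2\,dx .
\]
Integrating over $y_1,\dots,y_m$ completes the proof.
\end{proof}

Put $v_j=1/(Ta_j^d)=2^{jd}T^{-\kappa}$. We have $\|\Delta_j\|_1\lesssim1$ and $\|\Delta_j\|_2^2/T\lesssim v_j$. On $\cS\cap\operatorname{supp}\chi_z$,
\begin{equation}\label{eq:blocks}
\delta=\sum_{j\ge0}\Delta_j\delta,\qquad|\Delta_j\delta|^2\lesssim v_0\quad(j\ge0),\qquad|\Delta_j\delta|\lesssim a_j^s\quad(j\ge1).
\end{equation}
Let $\varpi$ be $\varpi_\circ$ or $\varpi_\partial$. Since $\varpi(\vec\jmath)=a_0^{m(\vec\jmath)}2^{-\sum_lj_l}$, summing geometric series gives, for $k\le q$,
\begin{equation}\label{eq:tails}
\#\{\vec\jmath:\varpi(\vec\jmath)\ge\varpi\}=\tilde O(1),\qquad
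\sum_{\vec\jmath:\ \varpi(\vec\jmath)<\varpi}\ \prod_{l=1}^k|\Delta_{j_l}\delta|=\tilde O(\varpi^s).
\end{equation}

\section{Bias and variance results}\label{app:upper}

\subsection{Interior terms}

\begin{lemma}\label{lem:interior}
For $2\le k\le q$,
\[
\E\Big(\mb U_k-\sum_z\int\chi_z^\circ p_k\delta^k\Big)^2\lesssim T^{-1-c}+T^{-2\rho_0}.
\]
\end{lemma}

\begin{proof}
The functions $\chi_z^\circ$ vanish outside $\cS$, because $|b_z|\le\Lambda\eps$. Note also that $h_\circ^{4s}=T^{-2}h_\circ^{-d}=T^{-2\rho_0}$.

By \eqref{eq:unbiased}, $\E\mb U_2=\sum_z\int\chi_z^\circ p_2[\delta^2-(\delta-H\delta)^2]$. So the bias of $\mb U_2$ is $O(h_\circ^{2s})$. Expand $\mb U_2$ in $Z_1$ and $Z_2$ and apply Lemma~\ref{lem:moments}. The linear terms carry a factor $\delta$ or $H\delta$, and have variance $O(T^{-1-\kappa})$. The bilinear terms have variance $O(T^{-2}\|H\|_2^2)=O(T^{-1-\kappa}+T^{-2\rho_0})$.

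Let $k\ge3$. By \eqref{eq:tails}, the bias is $\tilde O(\varpi_\circ^s)=o(h_\circ^{2s})$. Fix a retained index $\vec\jmath$, put $m=m(\vec\jmath)$, and let $j_{l^*}$ be its largest entry. Expand the corresponding term of $\mb U_k$ by \eqref{eq:unbiased}. Absorb the nonrandom factors into $u_z$, and apply \eqref{eq:mom2} with $N_1$ the finest kernel among the random factors. By \eqref{eq:blocks} and $v_0\le v_j$, the variance of this term is at most a constant times
\begin{equation}\label{eq:intvar}
T^{-1}\prod_{l\ne l^*}v_{j_l}.
\end{equation}
If $m\le1$, this is at most $T^{-1-\kappa}$. If $m\ge2$, the product of the $a_{j_l}$ with $j_l\ge1$ and $l\ne l^*$ is at least $\varpi_\circ^{(m-1)/m}$. Using $h_\circ^{-d}\le T^2$, we then bound \eqref{eq:intvar} by
\[
T^{-m-\kappa(k-m)}\varpi_\circ^{-d(m-1)/m}\le T^{-2}h_\circ^{-d}\cdot T^{\kappa/2-\kappa(k-m)-(m-2)^2/m}\le T^{-2\rho_0-\kappa/2}.
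\]
The last step uses $k-m\ge1$ when $m=2$, and $(m-2)^2/m\ge1/3>\kappa$ when $m\ge3$. There are $\tilde O(1)$ retained indices, so the lemma follows.
\end{proof}

\subsection{Boundary terms}

\begin{lemma}\label{lem:exponent}
$\rho_1>\rho_\gamma$.
\end{lemma}

\begin{proof}
Since $\rho_1>\alpha$, we may assume $\rho_\gamma\ge\alpha$. We have $\alpha d=\beta(1-\alpha)+\alpha>\gamma(1-\alpha)$. Therefore
\[
(2s+d)(\rho_1-\rho_\gamma)=s+\alpha d-(2+\alpha)\gamma+2\gamma\rho_\gamma>s-\gamma+2\gamma(\rho_\gamma-\alpha)\ge0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:boundary}
For $0\le k\le q$, with the expectation taken over both the pilot and the main sample,
\[
\E\Big[1_{\cE}\Big(\mb V_k-\sum_{z,i}\int\chi_{zi}g_k\delta^kf\Big)^2\Big]\lesssim T^{-1-c}+T^{-2\rho_0}+T^{-2\rho}.
\]
\end{lemma}

\begin{proof}
Put $\Xi=1+\ell^{d-1}\sum_z(1+\xi_z)^{1+s+\gamma}$, the sum being over boundary patches. Lemma~\ref{lem:pilot} and Minkowski's inequality give $\E[1_{\cE}\Xi^2]\lesssim1$. Condition again on a pilot sample in $\cE$. The volumes $\mu_i=\sum_z\int_{\cS}\chi_{zi}$ of the layers satisfy
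\[
\mu_i\lesssim2^i\eps\,\Xi,\qquad\sum_i\mu_i\lesssim\Lambda\eps .
\]
The term $\mb V_0$ is unbiased and has variance $O(\Lambda\eps/T)$. So let $k\ge1$. The choice of $\varpi_\partial$ gives
\begin{equation}\label{eq:balance2}
\eps^2\varpi_\partial^{2s}=\eps\,T^{-3}\varpi_\partial^{-d}=T^{-2\rho_1}.
\end{equation}

\emph{Bias.} Expand $\delta^k$ by \eqref{eq:blocks}. The terms with $m(\vec\jmath)=1$ sum to $k(\Delta_0\delta)^{k-1}(\delta-\Delta_0\delta)$. Hence, by \eqref{eq:unbiased} and \eqref{eq:tails},
\[
\delta^k-\E D_{ik}=k(\Delta_0\delta)^{k-1}(\delta-K_i\delta)+\tilde O(\varpi_\partial^s)\qquad\text{on }\cS\cap\operatorname{supp}\chi_z .
\]
In patch coordinates, $\delta$ and $W=kg_kF(\Delta_0\delta)^{k-1}$ have bounded $C^s$ norm. So $\mathscr C.2$ holds with $\chi=\chi_z$. Apply Theorem~\ref{thm:kernel}(c) in each patch, and use \eqref{eq:balance} and \eqref{eq:balance2}. The bias of $\mb V_k$ is
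\[
O\big(\Xi\,T^{-\rho_\gamma}\big)+\tilde O\big(T^{-\rho_1}\big),
\]
with an additional power of $\log T$ in the first term if $\gamma\le1$.

\emph{Variance.} Since $P_0$ is carried by $\cS$, we may multiply the weights by $1_{\cS}$. Let $N_1,\dots,N_k$ be the kernels of any product in \eqref{eq:Dik}. Then \eqref{eq:unbiased}, Lemma~\ref{lem:moments} and $|N_l\delta|\lesssim\|N_l\|_1$ give
\[
\operatorname{Var}\Big(\sum_z\int\chi_{zi}g_k\prod_{l=1}^kN_l\nu_l\ dP_0\Big)\lesssim\frac{\mu_i}T\prod_{l=1}^k\Big(\|N_l\|_1^2+\frac{\|N_l\|_2^2}T\Big).
\]
A factor with $N_l=\Delta_0$ is $O(1)$. By Theorem~\ref{thm:kernel}(b), the first two terms of \eqref{eq:Dik} therefore contribute a standard deviation of order at most
\[
\sum_{i=0}^I\sqrt{\frac{2^i\eps\Xi}T}\Big(\log T+\frac1{\sqrt{T2^{id}h^d}}\Big)
\lesssim\sqrt\Xi\,\Big(T^{-1/2-c}+\sqrt{\frac\eps{T^2h^d}}\Big)
\lesssim\sqrt\Xi\,\big(T^{-1/2-c}+T^{-\rho_\gamma}\big).
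\]
Here we used $d\ge2$ and \eqref{eq:balance}. For a term of the last sum in \eqref{eq:Dik},
\[
\prod_l(1+v_{j_l})\lesssim\prod_l2^{j_ld}=\big(a_0^{m(\vec\jmath)}/\varpi(\vec\jmath)\big)^d\le T^{-2+2\kappa}\varpi_\partial^{-d}.
\]
By \eqref{eq:tails} and \eqref{eq:balance2}, these terms together have standard deviation $\tilde O(T^{\kappa-\rho_1})$. This is $o(T^{-\rho_\gamma})$ by the choice of $\kappa$.

\emph{Conclusion.} Averaging over the pilot sample bounds the expression in the lemma by a constant times $T^{-1-c}+T^{-2\rho_\gamma}$, with logarithmic factors only if $\gamma\le1$. If $\gamma=\beta$, then $\gamma>1$ and $\rho_\gamma=\rho$, as required. Otherwise there are two cases. If $\gamma=s$, then $\rho_\gamma=2s(2+\alpha)/(d+4s)>\rho_0$. If $d=2$ and $\gamma=1\le s$, then $\rho_\gamma>2/3$. In both cases the strict inequality absorbs the logarithms.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:upper}}]
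On $\cE$, the functions $\chi_z^\circ$ and $\chi_{zi}$ sum to one on $\cS$, so \eqref{eq:decomposition} holds. The Taylor remainders are $O(\sup_{\cS}|\delta|^{q+1})=O(1/T)$. The variable $\int[\psi'(\hat F)-\psi'(F)]\,(dP-f\,dx)$ has conditional mean zero and variance $O(T^{-1-\kappa})$. Subtract \eqref{eq:decomposition} from \eqref{eq:estimator} and apply Lemmas~\ref{lem:interior} and~\ref{lem:boundary}. This gives
\[
\E\Big[1_{\cE}\Big(\hat{\mb G}^{(1)}-G(f)-\int\psi'(F)\,(dP-f\,dx)\Big)^2\Big]\lesssim T^{-1-c}+T^{-2\rho_0}+T^{-2\rho}.
\]
The same holds for $\hat{\mb G}^{(2)}$, and the weighted average of the two linear terms is $\mb L_T$. Since $|G(f)+\mb L_T|\le C_0$, projection onto $[-C_0,C_0]$ cannot increase the distance to $G(f)+\mb L_T$. It also bounds that distance by $2C_0$, so the two exceptional events contribute $O(T^{-3})$.
\end{proof}

\section{Lower bounds}\label{app:lower}

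This appendix proves Theorem~\ref{thm:lower}. We keep $\ell$, $\eps$ and the notation of the model. All other symbols are defined afresh. Let $\cS_0$ be the ball of volume $1/u_0$ centered at the origin, and let $n=2u_0T$.

\subsection{Reduction to Poisson mixtures}

For a function $\lambda\ge0$, put $M(\lambda)=u_0\int\lambda$ and $f_\lambda=u_0\lambda/M(\lambda)$.

\begin{lemma}\label{lem:testing}
Let $\pi_0,\pi_1$ be priors under which $f_\lambda\in\cF$ and $M(\lambda)\to1$ uniformly. Let $\mathbb P_a$ be the law of a Poisson process of intensity $n\lambda$, mixed over $\lambda\sim\pi_a$. Suppose that $\chi^2(\mathbb P_1\|\mathbb P_0)\le1/4$. Suppose also that $G(f_\lambda)=G_a+o_P(\omega)$ under $\pi_a$, for numbers with $|G_1-G_0|\gtrsim\omega$. Then $R_T\gtrsim\omega^2$.
\end{lemma}

\begin{proof}
The process has at least $T$ points with probability tending to one. Given $\lambda$, a random selection of $T$ of them is an i.i.d.\ sample from $f_\lambda$. An estimator with maximal MSE $o(\omega^2)$ along a subsequence would therefore yield a test between $\mathbb P_0$ and $\mathbb P_1$ whose error probabilities both tend to zero. This is impossible, since the total variation distance is at most $1/4$.
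\end{proof}

\subsection{Interior perturbations}

Part (a) follows from classical arguments \cite{bm}, which we recall. Let $\phi\ne0$ be smooth, compactly supported in the interior of $\cS_0$, and of integral zero. Along $\lambda=(1+u\phi)1_{\cS_0}$, the derivative of $G$ in $u$ is $u\,u_0^2\psi''(u_0)\|\phi\|_2^2+O(u^2)$. It is nonzero at a small fixed $u>0$. Point masses at $u$ and $u+cT^{-1/2}$ give $R_T\gtrsim1/T$.

Next, let $r=T^{-2/(4s+d)}$. Place $N\asymp r^{-d}$ disjointly supported bumps $\phi((x-x_j)/r)$ in $\cS_0$. Compare $\lambda=1_{\cS_0}$ with
\[
\lambda=\Big(1+cr^s\sum_j\tau_j\,\phi((x-x_j)/r)\Big)1_{\cS_0},
\]
where the $\tau_j$ are independent uniform signs. Then $1+\chi^2=\cosh^N(nc^2r^{2s+d}\|\phi\|_2^2)\le\exp(Cc^4)$. Uniformly in the signs, $G$ changes by $(\psi''(u_0)/2+o(1))u_0^2c^2Nr^{2s+d}\|\phi\|_2^2$. This has order $r^{2s}=T^{-\rho_0}$, and Lemma~\ref{lem:testing} completes the proof of (a).

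\subsection{Boundary perturbations}

Assume now that $s>\beta$ and $\rho<1/2$. Put
\[
h=(\eps/T^2)^{1/(d+2s+2\beta)},\qquad\eta=c_1h^s,\qquad K=\lfloor\eps/h^\beta\rfloor .
\]
Since $h^{s+\beta}=T^{-\rho}\ge T^{-1/2}$, we have $Th^d\le\eps\to0$. Hence $h=o(\ell)$ and $K\to\infty$. Below, $c_0$ is a small fixed constant, and $c_1\le1$ is chosen last. The implied constants in the $\chi^2$ bound do not depend on $c_1$.

\subsubsection{States}

Near the north pole of $\cS_0$, subtract the height of the sphere from the last coordinate. This smooth map preserves volume and turns $\cS_0$ locally into $\{t\le0\}$. In a small fixed neighborhood of $x'=0$, choose $N\asymp\ell^{1-d}=T\eps$ disjoint cubes of side $\ell$. Each cube receives a state, independently of the others. We describe the states for a cube $Q$, translated so that its center is $0$.

Let $\phi:\R^{d-1}\to[0,1]$ be smooth, supported in $(-\frac12,\frac12)^{d-1}$, and equal to $1$ on $[-\frac14,\frac14]^{d-1}$. Let $\tilde\phi:\R\to[0,1]$ be smooth, supported in $(-2,2)$, and equal to $1$ on $[-1,1]$. Inside $[-\ell/4,\ell/4]^{d-1}$ choose $m\asymp(\ell/h)^{d-1}$ disjoint cubes of side $2h$, with centers $x_j$. For $0\le k<K$, put $t_k=c_0kh^\beta$ and define
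\begin{align*}
\mathcal R&=\{x'\in Q,\ -2h\le t\le c_0\eps\,\phi(x'/\ell)\},\\
\mathcal R_k&=\{x'\in Q,\ -2h\le t\le t_k\,\phi(x'/\ell)\},\\
\mathcal C_{kj}&=\{0<t-t_k\le c_0h^\beta\phi((x'-x_j)/h)\},\\
\mathcal D_{kj}&=\{|x'-x_j|_\infty<h,\ -2h<t-t_k\le0\}.
\end{align*}
The \emph{cap} $\mathcal C_{kj}\subset\mathcal R$ sits on top of the box $\mathcal D_{kj}\subset\mathcal R_k$. The bump
\[
\phi_{kj}(x)=\phi\big((x'-x_j)/(2h)\big)\,\tilde\phi\big((t-t_k)/h\big)
\]
equals $1$ on the cap. The numbers $v=|\mathcal C_{kj}|\asymp h^{d-1+\beta}$ and $V=\int_{\mathcal D_{kj}}\phi_{kj}\asymp h^d$ do not depend on $k$ or $j$. We will use
\begin{equation}\label{eq:orders}
\eta h^d\lesssim v\lesssim h^d=o(1/n),\qquad mnv\asymp1/K,\qquad n|\mathcal R\setminus\mathcal R_k|\lesssim1 .
\end{equation}

In the \emph{top state}, $\lambda=1$ on $\mathcal R$. The other states are triples $(k,\sigma,\tau)$ with $\sigma\in\{0,1\}^m$ and $\tau\in\{-1,1\}^m$. In such a state,
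\[
\lambda=1+\eta\sum_j\tau_j\phi_{kj}\quad\text{on}\quad\mathcal R_k\cup\bigcup_{j:\,\sigma_j=1}\mathcal C_{kj},
\]
and $\lambda=0$ on the rest of $\mathcal R$. Outside the $N$ regions $\mathcal R$, let $\lambda=1_{\cS_0}$.

In every configuration, the boundary is a smooth perturbation of the sphere of $C^\beta$ norm $O(c_0)$. For $\beta\ge2$ and small $c_0$, the support is therefore convex. The density perturbation has $C^s$ norm $O(c_1)$ and tends to zero uniformly. Each cube changes $M(\lambda)$ by $O(1/T)$, so $M(\lambda)=1+O(\eps)$. Thus $f_\lambda\in\cF$ for large $L$ and $T$.

\subsubsection{Priors}

Define two probability distributions on $\{0,1\}\times\{-1,1\}$ by
\[
p_a(\sigma,\tau)=\frac14+a\,\frac{(2\sigma-1)\tau}{8(1+\tau\eta)},\qquad a\in\{0,1\}.
\]
The denominator is chosen so that a single point in a cap does not distinguish them. A site with labels $(\sigma,\tau)$ adds the mass $\mu(\sigma,\tau)=\tau\eta V+\sigma v(1+\tau\eta)=O(v)$ to $\int\lambda$. Put
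\[
w_a=p_a\,e^{n\mu},\qquad Z_a=\sum_{\sigma,\tau}w_a(\sigma,\tau).
\]
By \eqref{eq:orders}, $Z_a^m=1+o(1)$. The prior $\pi_a$ gives the state $(k,\sigma,\tau)$ probability
\[
\frac1{2K}\prod_{j=1}^mw_a(\sigma_j,\tau_j).
\]
It gives the top state the remaining probability $1-Z_a^m/2\ge1/3$.

\subsubsection{The $\chi^2$ divergence}

Consider one cube. Take as reference law the Poisson process of intensity $n$ on $\mathcal R$, and let $\E_*$ denote expectation under it. The likelihood ratio of the state $(k,\sigma,\tau)$ is
\[
\exp\Big(n|\mathcal R\setminus\mathcal R_k|-n\sum_j\mu(\sigma_j,\tau_j)\Big)\prod_{\text{points }x}\lambda(x).
\]
The factors $e^{n\mu}$ in the prior cancel the second term in the exponent. So the mixture under $\pi_a$ has likelihood ratio
\[
\mathcal L_a=1-\frac{Z_a^m}2+\frac1{2K}\sum_ke^{n|\mathcal R\setminus\mathcal R_k|}\,1_{\Omega_k}\prod_jL_{a,kj}.
\]
Here $\Omega_k$ is the event that all points lie in $\mathcal R_k\cup\bigcup_j\mathcal C_{kj}$. The factor $L_{a,kj}$ is the $p_a$-average of the product of $\lambda(x)$ over the points in $\mathcal C_{kj}\cup\mathcal D_{kj}$.

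Fix a site and drop the indices $kj$. Let $n_c$ be the number of points in $\mathcal C$, and $n_+$ the number in $\mathcal C\cup\mathcal D$. The definition of $p_a$ gives
\begin{equation}\label{eq:site}
\Delta:=L_1-L_0=\frac18\,1_{\{n_c\ge1\}}\sum_{\tau=\pm1}\tau\,(1+\tau\eta)^{n_c-1}\prod_{\text{points }x\in\mathcal D}\big(1+\tau\eta\phi_{kj}(x)\big).
\end{equation}
In particular,
\[
|\Delta|\le\eta\,1_{\{n_c\ge1\}}(n_+-1)2^{n_+}.
\]
So $\Delta$ vanishes unless the cap contains a point and the site contains a second point. For $u\in[0,1]$ let $L_u=L_0+u\Delta$, so that $0\le L_u\le2^{n_+}$. The counts in $\mathcal C$ and $\mathcal D$ are independent Poisson variables, with means $nv$ and $O(nh^d)=o(1)$. Therefore
\[
\E_*\Delta^2\lesssim\eta^2\,(nv)(nh^d),\qquad|\E_*\Delta L_u|\lesssim\eta\,(nv)(nh^d).
\]
Also, $\E_*L_u^2$ is an average of terms $\exp(n\int_{\mathcal C\cup\mathcal D}(\lambda\tilde\lambda-1))$ over pairs of labels. Each of these is $e^{O(nv)}$, so $(\E_*L_u^2)^j\lesssim1$ for $j\le m$.

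For fixed $k$ the sites are independent under the reference law, and
\[
\prod_jL_{1,kj}-\prod_jL_{0,kj}=\int_0^1\sum_j\Delta_{kj}\prod_{j'\ne j}L_{u,kj'}\,du .
\]
Let $Y_k$ be this difference multiplied by $e^{n|\mathcal R\setminus\mathcal R_k|}1_{\Omega_k}$. By Jensen's inequality and \eqref{eq:orders},
\[
\E_*Y_k^2\lesssim m\,\eta^2(nv)(nh^d)+m^2\eta^2(nv)^2(nh^d)^2\lesssim\frac{\eta^2nh^d}K .
\]

By \eqref{eq:site}, $Y_k\ne0$ requires a point in a cap at level $k$. Such a point has height greater than $t_k$, which rules out $\Omega_{k'}$ for all $k'<k$. Hence $Y_kY_{k'}=0$ for $k\ne k'$. The difference $\mathcal L_1-\mathcal L_0$ has mean zero and differs from $(2K)^{-1}\sum_kY_k$ by a constant. Since $\mathcal L_0\ge1/3$, the $\chi^2$ divergence for one cube is at most
\[
3\,\E_*(\mathcal L_1-\mathcal L_0)^2\le\frac3{4K^2}\sum_k\E_*Y_k^2\lesssim\frac{\eta^2nh^d}{K^2}.
\]
The cubes are independent, and the process outside the regions $\mathcal R$ has the same law under both priors. Consequently
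\[
\log\big(1+\chi^2(\mathbb P_1\|\mathbb P_0)\big)\lesssim T\eps\cdot\frac{\eta^2nh^d}{K^2}\asymp c_1^2\,\frac{T^2h^{d+2s+2\beta}}\eps=c_1^2 .
\]
Fix $c_1$ so small that $\chi^2(\mathbb P_1\|\mathbb P_0)\le1/4$.

\subsubsection{Separation of the functional}

Put $\omega=Nm\eta v/8\asymp h^{s+\beta}=T^{-\rho}$. Let $\Psi$ have bounded $C^2$ norm near $1$; it may depend on $T$. Define $\Gamma=\int_{\{\lambda>0\}}\Psi(\lambda)$. We claim that
\begin{equation}\label{eq:gap}
\E_{\pi_1}\Gamma-\E_{\pi_0}\Gamma=\omega\,\big[\Psi'(1)-\Psi(1)+o(1)\big],\qquad\operatorname{Var}_{\pi_a}\Gamma=o(\omega^2).
\end{equation}

Relative to the top state, a cube in state $(k,\sigma,\tau)$ contributes $-\Psi(1)|\mathcal R\setminus\mathcal R_k|+\sum_jy(\sigma_j,\tau_j)$, where
\[
y(\sigma,\tau)=y_0(\tau\eta)+\sigma v\Psi(1+\tau\eta)=O(v),\qquad
y_0(u)=\int_{\mathcal D_{kj}}\big[\Psi(1+u\phi_{kj})-\Psi(1)\big].
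\]
This contribution is $O(1/T)$. So $\operatorname{Var}_{\pi_a}\Gamma\lesssim N/T^2\asymp\eps/T=o(\omega^2)$. The mean contribution under $\pi_a$ is
\begin{equation}\label{eq:cubemean}
\frac12\Big[Z_a^m\,\bar y+mZ_a^{m-1}\sum_{\sigma,\tau}w_a\,y\Big],
\qquad\bar y=-\frac{\Psi(1)}K\sum_k|\mathcal R\setminus\mathcal R_k|=O(1/T).
\end{equation}
From the definition of $w_a$,
\[
Z_1-Z_0=\frac{\Phi_0(\eta)-\Phi_0(-\eta)}8,\qquad\sum_{\sigma,\tau}(w_1-w_0)\,y=\frac{\Phi_1(\eta)-\Phi_1(-\eta)}8,
\]
where
\[
\Phi_0(u)=e^{nuV}\,\frac{e^{nv(1+u)}-1}{1+u},\qquad
\Phi_1(u)=\Phi_0(u)\,y_0(u)+v\,e^{nuV+nv(1+u)}\,\frac{\Psi(1+u)}{1+u}.
\]
We have $nV\to0$, $nv\to0$ and $y_0'=O(V)$. Uniformly for $|u|\le\eta$, it follows that
\[
\Phi_0'(u)=o(nv),\qquad\Phi_1'(u)=v\,[\Psi'(1)-\Psi(1)+o(1)].
\]
Replacing $Z_1$ by $Z_0$ in \eqref{eq:cubemean} thus costs $m\cdot o(\eta nv)\cdot O(1/T+mv)=o(m\eta v)$. Hence the two means differ by $(m\eta v/8)[\Psi'(1)-\Psi(1)+o(1)]$. Summing over the $N$ cubes proves \eqref{eq:gap}.

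Apply \eqref{eq:gap} first to $\Psi(u)=u_0u$, for which $\Psi'(1)=\Psi(1)$. With $\bar M=\E_{\pi_0}M(\lambda)=1+o(1)$, we obtain $M(\lambda)=\bar M+o_P(\omega)$ under both priors. Therefore
\[
G(f_\lambda)=\int_{\{\lambda>0\}}\psi(u_0\lambda/\bar M)+o_P(\omega).
\]
Now apply \eqref{eq:gap} to $\Psi(u)=\psi(u_0u/\bar M)$. For this choice,
\[
\Psi'(1)-\Psi(1)\to u_0\psi'(u_0)-\psi(u_0)=u_0^2g'(u_0)\ne0 .
\]
The hypotheses of Lemma~\ref{lem:testing} hold, so $R_T\gtrsim\omega^2\asymp T^{-2\rho}$. When $\beta\ge2$, every support used in this appendix is convex. This completes the proof of Theorem~\ref{thm:lower}.\qed

\end{document}
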